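\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\tTh}{\tilde{\Theta}}
\newcommand{\cn}[1]{\lvert #1\rvert_{2\pi}}

\title{Annotations for Approximate Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm that is short of memory can settle for an approximate
answer, or it can ask an untrusted prover to \emph{annotate} the stream with a
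proof. For the frequency moment $F_p$ with $p>2$, over a universe of size $n$,
each option is well understood on its own. Approximation takes about
$n^{1-2/p}$ bits of space. For integer $p$, the exact value can be verified with
$h$ bits of annotation and $v$ bits of space when $hv$ is about $n$. Whether the
two savings can be combined has been unknown since annotated streams were
introduced in 2009.

We determine the whole tradeoff up to polylogarithmic factors, for every real
$p>2$ and every constant approximation factor. Let $v$ be below $n^{1-2/p}$. If
frequencies are non-negative, the optimal annotation length is
$n/v^{(p-1)/(p-2)}$. For $p>3$ this gives total cost $n^{(p-2)/(2p-3)}$, which
is polynomially better than either option alone. For example, $F_4$ costs
$n^{2/5}$ instead of $n^{1/2}$. If frequencies may be negative, the optimal
annotation length is $n/v$, so the savings do not combine. Our schemes are
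online, and our lower bounds hold for arbitrary verifiers even when the prover
knows the stream in advance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a network operator sends its traffic logs to an outside service and
later asks how skewed the traffic was. The operator cannot keep the logs, and it
does not want to take the answer on trust. It can watch the records as they are
uploaded, keep a small secret summary, and use the summary to check a proof
supplied by the service. It would also be content with an answer that is correct
to within one percent. Does this tolerance make the proof cheaper?

The \emph{annotated data stream} model of Chakrabarti, Cormode, McGregor and
Thaler~\cite{CCMT} makes the question precise. A \emph{verifier} with $v$ bits
of memory reads a stream into which a \emph{prover} has inserted $h$ bits of
annotation. The verifier must produce a correct answer if the prover is honest,
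and must be unlikely to produce a wrong one in any case. Such a protocol is
called a \emph{scheme}. The standard measures of skew are the frequency moments
$F_p=\sum_{i}|f_i|^p$, where $f_i$ is the frequency of item $i$ in a universe of
size $n$~\cite{AMS}.

For $p\le2$, approximating $F_p$ takes polylogarithmic space and needs no
prover. For $p>2$ it takes $\tTh(n^{1-2/p})$ space~\cite{BJKS,CKS,IW}. With a
prover, the exact value for integer $p$ can be verified with $hv=\tO(n)$, and
this is optimal~\cite{CCMT}. For approximation with a prover, \cite{CCMT} proved
lower bounds of the form $hv\ge n^{1-O(1/p)}$. To our knowledge, no scheme has
been found that does better than the exact scheme while using less space than
the unaided algorithm. The gap is polynomial for every $p>2$.

In this paper we close the gap. The answer depends on whether frequencies can be
negative. If they cannot, we give a scheme that improves on both known methods,
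and we prove that it is optimal. If they can, we prove that no scheme improves
on $hv\approx n$ until the verifier has enough space to work alone. Without a
prover, the two kinds of stream have the same complexity up to polylogarithmic
factors.

\subsection{Related Work}\label{sec:related}

The exact scheme of~\cite{CCMT} adapts the Merlin--Arthur communication protocol
of Aaronson and Wigderson~\cite{AW}. Schemes for general functions of the
frequencies appear in~\cite{CCMT} and in work of Ghosh~\cite{Ghosh}. They remove
the heavy items from the stream before treating the rest. Chakrabarti, Cormode,
Goyal and Thaler~\cite{CCGT} compute moments of sparse streams exactly. In their
schemes the prover chooses a hash function and lists exceptional items, and the
verifier checks that the hashed stream is faithful to the original one. Our
scheme for non-negative frequencies uses this technique. Gur and Raz~\cite{GR}
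study a stronger model with public coins, and Thaler~\cite{Thaler} surveys the
area.

Lower bounds in the area usually remove the prover by repeating the verifier
many times, as in Klauck's bound for disjointness~\cite{Klauck}. The result is
an ordinary algorithm with very small error. Kamath, Price and
Woodruff~\cite{KPW} showed that approximating $F_p$ on insert-only streams with
failure probability $\delta$ requires
$\Omega(\min\{n^{1-1/p},\,n^{1-2/p}\log(1/\delta)\})$ bits. For a prover who
speaks only after the stream, this implies $v=\Omega(n^{1-2/p})$ or
$hv=\Omega(n^{1-1/p})$. This is the strongest consequence of earlier work that
we know. Our insert-only bound agrees with it at $v\approx n^{1-2/p}$ and is
polynomially stronger for polynomially smaller $v$. We use their idea of giving
a planted item to only about half of the players.

Ganguly and Woodruff~\cite{GW} proved small-error bounds for real linear
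sketches. They use Gaussian vectors with planted spikes, as did Andoni, Nguyen,
Polyanskiy and Wu~\cite{ANPW}, and so do we for signed streams. Li, Nguyen and
Woodruff~\cite{LNW} showed that turnstile algorithms behave like linear sketches
on very long streams. Hosseini, Lovett and Yaroslavtsev~\cite{HLY} gave a
Fourier proof of such a statement for modular updates, based on Chang's
lemma~\cite{Chang}. Jiang, Liu and Yu~\cite{JLY} treat integer streams of
polynomial length. Our Lemma~\ref{lem:structure} follows this Fourier approach.
We prove it directly, because we apply it to algorithms that accept with
exponentially small probability.

\subsection{Overview of Results and Techniques}

Table~\ref{tab:main} lists our results. In this overview we omit polylogarithmic
factors. Section~\ref{sec:models} defines the models and states the tools that
we import.

\begin{table}[tb]
\centering\small
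\begin{tabular}{l|l|l|l}
Update model & Bound & Prover & Source\\ \hline
Non-strict turnstile & $h=0$ and $v=\tO(n^{1-2/p})$ & None & \cite{IW}\\
Strict turnstile (exact, integer $p$) & $hv=\tO(n)$ & Online & \cite{CCMT}\\
Insert-only & $hv\ge n^{1-O(1/p)}$ & Prescient & \cite{CCMT}\\ \hline
Strict turnstile & $h=\tO\big(n/v^{(p-1)/(p-2)}\big)$ & Online & Theorem~\ref{thm:upper}\\
Insert-only & $h=\tOm\big(n/v^{(p-1)/(p-2)}\big)$ & Prescient & Theorem~\ref{thm:insert}\\ \hline
Non-strict turnstile & $h=\tO(n/v)$ & Online & Theorem~\ref{thm:upper}\\
Non-strict turnstile & $h=\tOm(n/v)$ & Prescient & Theorem~\ref{thm:signed}
\end{tabular}
\caption{Bounds for approximating $F_p$, $p>2$, within a constant factor. The
last four rows concern $v$ below $n^{1-2/p}$ by a logarithmic factor or more.}
\label{tab:main}
\end{table}

\medskip
{\bf Section~\ref{sec:upper}} gives the schemes. Write $F_p=n\lambda^p$ and let
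$t=v^{1/(p-2)}$. The verifier can estimate the contribution of the items with
frequency at most $t\lambda$ by herself, in space $v$. The prover lists the
other items. Checking even one listed frequency exactly would require
$hv\approx n$, so we check only that no frequency is wrong by much more than
$t\lambda$. For non-negative streams this can be done after hashing the universe
down to size $n/t$, even though the prover chooses the hash function. The
annotation length is then $n/(tv)$.

\medskip
{\bf Section~\ref{sec:insert}} proves the matching lower bound. We cut the
stream into $t$ blocks and plant $n/t^p$ items of frequency about $t/2$, one at
a time. An entropy argument shows that each can be planted with only a small
multiplicative loss in the acceptance probability.

\medskip
{\bf Section~\ref{sec:signed}} shows that hashing cannot help when frequencies
may be negative. We hide the input behind many random insertions that are later
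deleted. The verifier then becomes insensitive to shifts along a subspace of
small codimension, and a spike can be moved into that subspace at little cost.
Here too the loss must be multiplicative, and we obtain this by polynomial
extrapolation.

\medskip
{\bf Section~\ref{sec:implications}} derives the optimal total costs and some
other consequences.

\section{Models, Notation, and Terminology}\label{sec:models}

\subsection{Data Stream Models}

A stream is a sequence of at most $N=n^{O(1)}$ updates $(i,\pm1)$ with
$i\in[n]$. It defines a frequency vector $f\in\Z^n$. In the \emph{insert-only}
model all updates are positive. In the \emph{strict turnstile} model updates may
be negative but frequencies may not. The \emph{non-strict turnstile} model has
no restriction. A stream is \emph{legal} if it obeys the length bound and the
update model under discussion.

We fix real constants $p>2$ and $\gamma\ge1$. An output is \emph{correct} if it
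lies in $[F_p/\gamma,\,\gamma F_p]$. Hidden constants may depend on $p$,
$\gamma$ and the exponent of $N$. The symbols $\tO$, $\tOm$ and $\tTh$ also hide
powers of $\log n$. We assume throughout that $n$ is sufficiently large.

\paragraph{Schemes.}
We use the definitions of~\cite{CCMT,CCGT}. The prover $P$ may insert annotation
before, between and after the updates, and may use private coins. The verifier
$V$ reads the annotated stream once, using private coins of her own. She outputs
a number, or rejects. An \emph{$(h,v)$-scheme that $\gamma$-approximates $F_p$}
uses at most $h$ bits of annotation and $v\ge1$ bits of memory, and satisfies
two conditions on every legal stream.
\begin{enumerate}
\item \emph{Completeness.} With the honest prover, $V$ outputs a correct number
with probability at least $2/3$.
\item \emph{Soundness.} For every annotation, $V$ outputs an incorrect number
with probability at most $1/3$.
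\end{enumerate}
The scheme is \emph{online} if the honest annotation depends only on the updates
that precede it. If it may depend on the whole stream, the scheme is
\emph{prescient}. The \emph{total cost} is $h+v$. Our lower bounds allow $V$
unlimited time and free access to her random string. Our schemes store all the
random bits they use.

\subsection{Background: Exact Schemes and Unaided Approximation}

Both of the following results allow updates $(i,\delta)$ with integer $\delta$.

\begin{proposition}[\cite{CCMT}; see {\cite[Proposition~4.1]{CCGT}}]\label{prop:exact}
Let $y\in\Z^m$ be defined by a non-strict turnstile stream, let $\kappa$ be a
positive integer, and let $o$ be a known bound on $\sum_j|y_j|^\kappa$. For all
positive integers $c_a,c_v$ with $c_ac_v\ge m$, there is a scheme that computes
$\sum_jy_j^\kappa$ exactly, using $O(\kappa c_a\log(\kappa mo))$ bits of
annotation and $O(c_v\log(\kappa mo))$ bits of space. All annotation follows the
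stream. The scheme has perfect completeness and soundness error at most $0.01$.
\end{proposition}

\begin{proposition}[\cite{IW,AKO}]\label{prop:approx}
Fix $p>2$ and $\eps>0$. Consider non-strict turnstile streams over a universe of
size $s\le n$ whose updates have total magnitude $n^{O(1)}$. There is a one-pass
algorithm that uses $\tO(s^{1-2/p})$ bits and estimates $F_p$ within a factor
$1\pm\eps$ with probability at least $0.99$.
\end{proposition}

\subsection{Relationship Between Schemes and Unaided Algorithms}

Suppose that streams are divided into $T$ consecutive blocks. An \emph{$S$-bit
block algorithm} processes the blocks in order and then accepts or rejects. It
has a free random string and unlimited resources within each block, but it
passes a state of only $S$ bits from one block to the next. The next lemma is
the standard way to remove a prover~\cite{Klauck,CCMT}.

\begin{lemma}\label{lem:remove}
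Fix a prescient $(h,v)$-scheme that $\gamma$-approximates $F_p$, and a threshold
$\Lambda>0$. Call a legal stream \emph{low} if $F_p\le\Lambda$ and \emph{high}
if $F_p>\gamma^2\Lambda$. Let $\mu$ be a distribution on streams with $T$ blocks
under which the stream is low with probability at least $1/2$. Put
\[
H=2+h\ln\big(2T(N+1)+1\big).
\]
For every integer $k\ge1$ there is a $kv$-bit block algorithm with these
properties.
\begin{enumerate}
\item With probability at least $e^{-H}$, a stream drawn from $\mu$ is low and
is accepted.
\item Every high stream is accepted with probability at most $e^{-k/18}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Describe each annotation bit by its value, its block, and its offset within the
block. An offset that lies past the end of a block refers to the end of that
block. There are at most $e^{H-2}$ such descriptions of an entire annotation,
and each can be applied to any stream.

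Say that $V$ \emph{votes low} if she outputs a number at most $\gamma\Lambda$.
On a low stream, some description makes her vote low with probability at least
$2/3$, by averaging over the prover's coins. On a high stream, every description
makes her do so with probability at most $1/3$. Fix a description that works for
a set of low streams of $\mu$-measure at least $e^{2-H}/2$. Run $k$ independent
copies of $V$ with this description, and accept if at least $k/2$ of them vote
low. By Markov's inequality, each stream in the set is accepted with probability
at least $1/3$. This gives the first property, since $e^2>6$. The second is
Hoeffding's inequality.
\end{proof}

\section{Online Schemes for Approximate Frequency Moments}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $p>2$, $\gamma>1$ and $1\le v\le n^{1-2/p}$. There is an online scheme that
$\gamma$-approximates $F_p$ using $\tO(v)$ space and
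\begin{enumerate}
\item $\tO\big(n/v^{(p-1)/(p-2)}\big)$ bits of annotation in the strict
turnstile model;
\item $\tO(n/v)$ bits of annotation in the non-strict turnstile model.
\end{enumerate}
\end{theorem}

\subsection{An Overview of the Scheme}

Let $F_p\approx n\lambda^p$. If no frequency exceeds $t\lambda$, then a random
sample of about $t^p$ coordinates estimates $F_p$ well. Subsampling of this kind
is standard~\cite{IW}. The verifier need not store the sample, because
Proposition~\ref{prop:approx} estimates its moment in space
$(t^p)^{1-2/p}=t^{p-2}$.

To reach this situation, $P$ lists the items above $t\lambda$ with their
frequencies, and $V$ subtracts them from the stream. She must then make sure
that nothing large remains. A large positive remainder means that $P$ hid or
understated an item, and a large negative one means that he overstated an item.
We isolate this task as follows.

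\begin{definition}
In the \textsc{Residual} problem, the stream is followed by a threshold
$\theta>0$ of $O(\log n)$ bits and a list of pairs $(i,c_i)$, where $c_i$ is an
integer with $|c_i|\le N$. Put $c_i=0$ for unlisted items. The \emph{residual}
is $g=f-c$. The list is \emph{honest} if it consists of the pairs $(i,f_i)$ with
$|f_i|>\theta$.
\end{definition}

\begin{lemma}\label{lem:residual}
Let $t\le n$ and $v$ be positive integers. There is a number $W=O(\log^3n)$ and
a test using $\tO(v)$ space with these properties.
\begin{enumerate}
\item If the list is honest and $\theta\ge t\|f\|_1/n$, an online prover can
order the list and annotate the stream so that the test passes with probability
at least $0.98$.
\item If the list repeats an item or $\|g\|_\infty>W\theta$, the test passes
with probability at most $0.01$, whatever the annotation.
\end{enumerate}
Apart from the list, the annotation has length $\tO(1+n/(tv))$ in the strict
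turnstile model and $\tO(1+n/v)$ in the non-strict turnstile model.
\end{lemma}

We prove the lemma in Section~\ref{sec:residual}.

\subsection{Details of the Scheme}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $v$ is an integer. By padding the universe we may also assume
that $n$ is prime, and we identify items with elements of $\F_n$. Let
$t=\lceil v^{1/(p-2)}\rceil$, let $\eps>0$ be a sufficiently small constant, and
put
\[
s=\min\big\{n,\ \lceil 100\,\eps^{-2}(2Wt/\eps)^p\rceil\big\}.
\]

Before the stream, $V$ privately chooses $a\in\F_n$ and
$b\in\F_n\setminus\{0\}$ uniformly. Her sample consists of the distinct items
$a+bj$ for $j=1,\dots,s$. She runs the algorithm of
Proposition~\ref{prop:approx} on the updates to sampled items, renaming $a+bj$
as $j$. In parallel she runs the test of Lemma~\ref{lem:residual}. She also
maintains $\sum_if_i\rho^i$ for a random $\rho$ in a prime field of size
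$\Theta(n+N)$ larger than $100n+N$. If $P$ claims that $f=0$, she outputs $0$
when this fingerprint vanishes and rejects otherwise. This errs with probability
at most $0.01$. In all other cases, the following steps take place after the
stream.
\begin{enumerate}
\item $P$ announces a power of two $\lambda\in[1/n,2N]$. The honest prover
chooses it so that $F_p\le n\lambda^p\le2^pF_p$. Put $\theta=t\lambda$ and
$U=W\theta$.
\item $P$ sends a list for the \textsc{Residual} problem with threshold
$\theta$. If the test of Lemma~\ref{lem:residual} fails, $V$ rejects.
\item Let $L$ be the set of listed items with $|c_i|\ge U/\eps$. As the list
passes, $V$ accumulates $\sum_{i\in L}|c_i|^p$ to relative precision $\eps$. She
also applies the update $(i,-c_i)$ to her sample for each $i\in L$.
\item Let $\hat Z$ be $n/s$ times the estimated moment of the sample, and let
$\hat F$ be $\hat Z$ plus the sum from Step~3. $V$ outputs $\hat F$ if
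$\hat F\ge n\lambda^p/2^{p+1}$, and rejects otherwise.
\end{enumerate}

\noindent\textbf{Accuracy.}
Fix an annotation whose list has no repeats and satisfies $\|g\|_\infty\le U$.
Let $f'$ be $f$ with $c_i$ subtracted for each $i\in L$. For $i\in L$ we have
$|f'_i|\le U\le\eps|c_i|$. For $i\notin L$ we have
$|f'_i|\le|c_i|+U\le2U/\eps$. Hence $\|f'\|_\infty\le2U/\eps$, and
\[
F^*:=\sum_{i\in L}|c_i|^p+\|f'\|_p^p=(1\pm O(\eps))F_p .
\]
Let $Z=(n/s)\sum_{j=1}^s|f'_{a+bj}|^p$, which has mean $\|f'\|_p^p$. If $s=n$
then $Z$ is constant. Otherwise, any two sample points form a uniformly random
pair of distinct items, so the terms of $Z$ have non-positive covariances.
Therefore
\[
\operatorname{Var}Z\le\frac ns\sum_i|f'_i|^{2p}
\le\frac ns\Big(\frac{2Wt\lambda}{\eps}\Big)^pF^*
\le\frac{\eps^2}{100}\,n\lambda^pF^* .
\]
By Chebyshev's inequality and Proposition~\ref{prop:approx}, with probability at
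least $0.98$,
\begin{equation}\label{eq:accuracy}
|\hat F-F_p|\le O(\eps)\,(F_p+n\lambda^p).
\end{equation}

\noindent\textbf{Soundness and Completeness.}
If $V$ outputs $\hat F$, then $n\lambda^p\le2^{p+1}\hat F$. In that case
\eqref{eq:accuracy} gives $\hat F=(1\pm O(\eps))F_p$, which is correct for small
enough $\eps$. An annotation whose list has a repeat or a larger residual is
rejected with probability at least $0.99$. This proves soundness.

For the honest prover, H\"older's inequality gives $\|f\|_1\le n\lambda$, so
$\theta\ge t\|f\|_1/n$ and the test passes with probability at least $0.98$.
Moreover, \eqref{eq:accuracy} gives $\hat F\ge F_p/2\ge n\lambda^p/2^{p+1}$. So
$V$ outputs a correct number with probability at least $0.96$.

\medskip\noindent\textbf{Analysis of Costs.}
The sample takes $\tO(s^{1-2/p})=\tO(t^{p-2})=\tO(v)$ space, as does the test.
The honest list has at most $F_p/\theta^p\le n/t^p\le n/(tv)$ entries. The test
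adds $\tO(1+n/(tv))$ or $\tO(1+n/v)$ bits of annotation, according to the model.
Since $v^{(p-1)/(p-2)}\le tv=O(n)$, the stated bounds follow.
\end{proof}

\subsection{A Scheme for \textsc{Residual}: Proof of Lemma~\ref{lem:residual}}
\label{sec:residual}

Put $\ell=\lceil\log_2n\rceil$ and $\kappa=4\ell$. In both models, $V$ treats a
list entry $(i,c_i)$ as the update $(i,-c_i)$, and rejects if $|c_i|>N$. We
apply Proposition~\ref{prop:exact} with this $\kappa$, with $c_v=v$, and with
$\log o=O(\log^2n)$.

\paragraph{Non-strict turnstile streams.}
$V$ checks that the listed items are strictly increasing. She then verifies the
value of $\sum_ig_i^\kappa$, and passes the test if it is at most
$(2\theta)^\kappa$. Since $\kappa$ is even, this inequality implies
$\|g\|_\infty\le2\theta$. For an honest list the sum is at most
$n\theta^\kappa\le(2\theta)^\kappa$. The costs are as claimed.

\paragraph{Strict turnstile streams.}
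Let $R$ be the power of two with $n/t\le R<2n/t$. Before the stream, $P$ sends
the $O(\log^2n)$-bit description of a function $\eta:[n]\to[R]$ from a
$\kappa$-wise independent family. The honest prover chooses it at random, but
soundness will hold for every $\eta$. We call the sets $\eta^{-1}(j)$
\emph{buckets}.

Bucket totals alone would bound a non-negative residual, as in the Count-Min
sketch~\cite{CM}. However, $P$ could overstate one item and cancel the error
against the other items in its bucket. To prevent this, we subdivide each bucket
using a Kautz--Singleton code~\cite{KS}. The reasoning is related to sparse
recovery of non-negative vectors~\cite{KDXH}.

Choose a prime $q$ with $4\kappa\ell\le q\le8\kappa\ell$. Let $Q_i\in\F_q[x]$ be
the polynomial whose coefficients are the $\ell$ bits of $i-1$. Two of these
polynomials agree at fewer than $\ell$ points. A \emph{cell} is a triple in
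$[R]\times\F_q\times\F_q$, and item $i$ belongs to the $q$ cells
$(\eta(i),x,Q_i(x))$ with $x\in\F_q$. Let $y$ be the vector that gives, for each
cell, the sum of $g_i$ over its items. Each update to $g$ causes $q$ updates
to~$y$. The verifier makes two checks.
\begin{enumerate}
\item The pairs $(\eta(i),i)$ increase strictly along the list, and no bucket
has more than $2\kappa$ listed items.
\item The value of $\sum_jy_j^\kappa$, verified by Proposition~\ref{prop:exact},
is at most $(4\kappa\theta)^\kappa$.
\end{enumerate}
There are $Rq^2=\tO(n/t)$ cells, so the costs are as claimed. Note that
$2^\kappa\ge n^4\ge100Rq^2$.

\medskip\noindent\textbf{Completeness.}
Let $w\in\R^n$ be non-negative, with $\|w\|_\infty\le G$ and $\|w\|_1\le RG$.
Expand the $\kappa$th power of the $w$-weight of one bucket, and group the terms
according to which indices coincide. There are at most $\kappa^\kappa$ groups.
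By $\kappa$-wise independence, a group with index multiplicities
$m_1,m_2,\dots$ has expectation at most
$\prod_j\big(\sum_iw_i^{m_j}/R\big)\le G^\kappa$. By Markov's inequality and a
union bound, every bucket has weight at most $2\kappa G$, except with
probability $R2^{-\kappa}\le0.01$.

An honest list has at most $\|f\|_1/\theta\le R$ entries. Its residual is
non-negative, with $\|g\|_\infty\le\theta$ and $\|g\|_1\le R\theta$. Apply the
bound above to the indicator vector of the list with $G=1$, and to $g$ with
$G=\theta$. With probability at least $0.98$, the first check passes and every
entry of $y$ lies in $[0,2\kappa\theta]$. Then
$\sum_jy_j^\kappa\le Rq^2(2\kappa\theta)^\kappa\le(4\kappa\theta)^\kappa$, so the
second check passes too.

\medskip\noindent\textbf{Soundness.}
Suppose that the first check passes and the inequality in the second is true.
Then $\|y\|_\infty\le U_0:=4\kappa\theta$. Since $f\ge0$, only listed items can
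have negative residual, and each bucket has at most $2\kappa$ of them.

Fix a bucket. Let $g^+$ and $g^-$ be the total magnitudes of its positive and
negative residuals. Call one of its cells \emph{clean} if it contains no item
with negative residual. An item with positive residual lies in at least
$q-2\kappa\ell\ge q/2$ clean cells. Summing $y$ over the at most $q^2$ clean
cells gives $(q/2)g^+\le q^2U_0$, so $g^+\le2qU_0$. The $q$ cells with $x=0$
partition the bucket, so $|g^+-g^-|\le qU_0$ and hence $g^-\le3qU_0$. Thus
$\|g\|_\infty\le W\theta$ with $W=12q\kappa=O(\log^3n)$. A larger residual can
pass only if the scheme of Proposition~\ref{prop:exact} errs. \qed

\section{A Lower Bound for Insert-Only Streams}\label{sec:insert}

\begin{theorem}\label{thm:insert}
For all $p>2$ and $\gamma\ge1$ there is a constant $c>0$ such that the following
holds. If a prescient $(h,v)$-scheme $\gamma$-approximates $F_p$ on insert-only
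streams of length at most $n^2$, and $v\le cn^{1-2/p}$, then
\[
h=\Omega\Big(\frac{n}{v^{(p-1)/(p-2)}\log n}\Big).
\]
\end{theorem}

\subsection{Planting One Item}

Let $t\ge2$. A matrix $x\in\{0,1\}^{t\times n}$ describes a stream with $t$
blocks, in which block $j$ inserts the items $i$ with $x_{ji}=1$ in increasing
order. For $I\subseteq[n]$, let $\mu_I$ be the distribution with independent
entries in which
\[
\Pr[x_{ji}=1]=\begin{cases}(t+1)/(2t)&\text{if }i\in I,\\ 1/t&\text{if }i\notin I.\end{cases}
\]
Items in $I$ have frequency about $t/2$, and the others have mean frequency $1$.

\begin{lemma}\label{lem:plant}
Fix an $S$-bit block algorithm, and write its acceptance probability under
$\mu_I$ as $e^{-L_I}$. If $|I|\le n/2$ and $L_I<\infty$, then some $i\notin I$
satisfies
\[
L_{I\cup\{i\}}\le L_I+\frac{2t^2}{n}(L_I+S)+\frac14 .
\]
\end{lemma}

\begin{proof}
Write $L=L_I$. Let $\omega$ consist of the random string and the states passed
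between blocks. Fix the random string. The accepted matrices that produce given
states form a set $A_\omega$ that is a product over the rows, and there are at
most $e^{tS}$ such sets. Let $\nu$ be the joint law of $(\omega,x)$ under
$\mu_I$, conditioned on acceptance. All expectations below are under $\nu$.
Given $\omega$, the matrix has law $\mu_I(\cdot\mid A_\omega)$, so its rows are
independent.

For $i\notin I$, define $\delta_{ji}=\delta_{ji}(\omega)\ge-1$ by
$\nu(x_{ji}=1\mid\omega)=(1+\delta_{ji})/t$, and put
$\bar\delta_{ji}=\E\,\delta_{ji}$. Let
$\varphi(\delta)=(1+\delta)\ln(1+\delta)-\delta$. We first show that these
biases are small on average.

The relative entropy of $\nu(\cdot\mid\omega)$ with respect to $\mu_I$ is
$\ln(1/\mu_I(A_\omega))$. We have $\E[1/\mu_I(A_\omega)]\le e^{tS+L}$, so by
Jensen's inequality this relative entropy has mean at most $tS+L$. The marginal
law of $x$ has density at most $e^L$ with respect to $\mu_I$, so its relative
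entropy is at most $L$. Relative entropy with respect to a product measure is at
least the sum of the relative entropies of the coordinates. Also, a bit with
mean $(1+\delta)/t$ has relative entropy at least $\varphi(\delta)/t$ with
respect to a bit with mean $1/t$. This follows from
$(1-a)\ln\frac{1-a}{1-b}\ge b-a$. Consequently
\begin{equation}\label{eq:entropy}
\sum_{i\notin I}\sum_j\E\,\varphi(\delta_{ji})\le t(tS+L),
\qquad
\sum_{i\notin I}\sum_j\varphi(\bar\delta_{ji})\le tL .
\end{equation}

The density of $\mu_{I\cup\{i\}}$ with respect to $\mu_I$ is
$\prod_j(1+tx_{ji})/2$. The rows are independent given $\omega$, so
\begin{equation}\label{eq:ratio}
e^{L-L_{I\cup\{i\}}}=\E\prod_{j=1}^t\Big(1+\frac{\delta_{ji}}2\Big).
\end{equation}
We use two inequalities, valid for $\delta\ge-1$:
\[
\ln(1+\delta/2)\ge\frac{\delta-\varphi(\delta)}2,
\qquad
\delta\ge-t\varphi(\delta)-\frac1{2t}.
\]
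In the first, the difference of the two sides vanishes at $0$ and has derivative
$\frac12\big(\ln(1+\delta)-\frac{\delta}{2+\delta}\big)$, which has the sign of
$\delta$. The second is trivial for $\delta\ge0$, and follows from
$\varphi(\delta)\ge\delta^2/2$ for $\delta\le0$. Applying Jensen's inequality to
\eqref{eq:ratio} gives
\[
L_{I\cup\{i\}}-L
\le\frac12\sum_j\big(\E\,\varphi(\delta_{ji})-\bar\delta_{ji}\big)
\le\frac14+\frac12\sum_j\big(\E\,\varphi(\delta_{ji})+t\varphi(\bar\delta_{ji})\big).
\]
Average over the at least $n/2$ items $i\notin I$. By \eqref{eq:entropy}, the
average is at most $\frac14+(t^2S+tL+t^2L)/n$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:insert}}

Under $\mu_\emptyset$ each frequency satisfies $\E\,e^{f_i}\le e^{e-1}<6$. Since
$y^p\le p^pe^y$ for $y\ge0$, we have $\E F_p\le Bn$ with $B=6p^p$. Put
$\Lambda=2Bn$, so that the stream is low with probability at least $1/2$.

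Let $C=4^{p+1}\gamma^2B$. Choose an integer $t=\Theta(v^{1/(p-2)})$ such that
\[
t^{p-2}\ge576\,Cv,\qquad t^p\ge4C,\qquad t\ge504 .
\]
If $c$ is small enough then $t^p\le n$, and all our streams are legal. Put
$s=\lceil Cn/t^p\rceil$ and $k=st$. Then $s\le2Cn/t^p\le n/2$, and
\begin{equation}\label{eq:small}
\frac{st^2v}{n}\le\frac1{288}.
\end{equation}

Apply Lemma~\ref{lem:remove} with $\mu=\mu_\emptyset$ and $T=t$. We obtain a
block algorithm with $S=kv$ and $L_\emptyset\le H$. Now apply
Lemma~\ref{lem:plant} $s$ times. Each step multiplies $L_I+S$ by at most
$1+2t^2/n$ and then adds at most $1/4$. By \eqref{eq:small},
$(1+2t^2/n)^s\le1+4st^2/n\le3$. We arrive at a set $I$ of size $s$ with
\begin{equation}\label{eq:planted}
L_I\le3H+s+\frac{4st^2}{n}\,kv\le3H+\frac k{72}+\frac k{72}.
\end{equation}

Under $\mu_I$, the columns in $I$ have $k$ entries, each equal to $1$ with
probability more than $1/2$. By Hoeffding's inequality they contain at least
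$k/4$ ones, except with probability $e^{-k/8}$. When they do, convexity gives
$F_p\ge s(t/4)^p\ge4\gamma^2Bn>\gamma^2\Lambda$, so the stream is high. Hence
$e^{-L_I}\le e^{-k/8}+e^{-k/18}$, and $L_I\ge k/18-1$.

Comparing with \eqref{eq:planted} gives $3(H-2)\ge k/36-7\ge k/72$, since
$k\ge504$. Finally $H-2=O(h\log n)$ and $k\ge Cn/t^{p-1}$, which proves the
theorem. \qed

\section{Non-strict Turnstile Update Model}\label{sec:signed}

The shorter of our two schemes needs $f\ge0$, so that each bucket has few
negative residuals. We now show that this assumption cannot be avoided.

\begin{theorem}\label{thm:signed}
For all $p>2$ and $\gamma\ge1$ there is a constant $c>0$ such that the following
holds. If a prescient $(h,v)$-scheme $\gamma$-approximates $F_p$ on non-strict
turnstile streams of length at most $n^{19}$, then
\[
v\ge\frac{c\,n^{1-2/p}}{\log n}\qquad\text{or}\qquad(h+1)v\ge\frac{c\,n}{\log^2n}.
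\]
\end{theorem}

Throughout this section, put
\[
T=n^2,\qquad\xi=n^{-7},\qquad M=8n^{15}.
\]
Let $\beta$ be the distribution on $\Z^n$ with independent
$\mathrm{Binomial}(M,1/2)$ coordinates. Our streams insert $T$ vectors drawn
from $\beta$, and then make one more block of updates to reach the desired
frequency vector. We write $\cn{\alpha}$ for the distance from $\alpha\in\R$ to
$2\pi\Z$, and $\cn{\theta}=\max_l\cn{\theta_l}$ for a vector $\theta$.

\subsection{Slow Directions}

\begin{definition}
Let $X$ be a random vector in $\Z^n$. A vector $u\in\Z^n$ is \emph{slow} for $X$
if $|\E\,e^{\ii\theta\cdot X}|\le2^{-T}$ for every $\theta$ with
$\cn{\theta\cdot u}>1/16$.
\end{definition}

The first lemma says that, after conditioning on the states of a small
algorithm, slow vectors can be found throughout a large subspace.

\begin{lemma}\label{lem:structure}
Let $1\le\Delta\le n/100$, and let $A_1,\dots,A_T$ be sets with
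$\beta(A_j)\ge e^{-\Delta}$. Let $X=X_1+\dots+X_T$, where the $X_j$ are
independent and $X_j\sim\beta(\cdot\mid A_j)$. There is an orthogonal projection
$\Pi$ on $\R^n$ of rank $O(\Delta\log n)$ with the following property. Every
$y\in\ker\Pi$ with $\|y\|_\infty\le n^4$ is within Euclidean distance $n^{3/2}$
of a vector that is slow for $X$.
\end{lemma}

\begin{proof}
Let $\phi_j(\theta)=\E\,e^{\ii\theta\cdot X_j}$, and let $\Gamma$ be the set of
$\theta$ with $\frac1T\sum_j|\phi_j(\theta)|\ge\frac12$. By the inequality of
arithmetic and geometric means, $|\E\,e^{\ii\theta\cdot X}|\le2^{-T}$ outside
$\Gamma$. So $u$ is slow if $\cn{\theta\cdot u}\le1/16$ for all
$\theta\in\Gamma$.

Call a list $\theta^1,\dots,\theta^m\in\Gamma$ \emph{dissociated} if
$\cn{\sum_a\epsilon_a\theta^a}>\xi$ for every nonzero
$\epsilon\in\{-1,0,1\}^m$. We bound $m$ by the Riesz product argument behind
Chang's lemma. Suppose first that $m\le n$. By averaging, some $j$ has
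$\sum_a|\phi_j(\theta^a)|\ge m/2$. Choose phases $\alpha_a$ so that
$c_a(x)=\cos(\theta^a\cdot x+\alpha_a)$ satisfies
$\E\,c_a(X_j)=|\phi_j(\theta^a)|$, and put
\[
R(x)=\prod_{a=1}^m\Big(1+\frac{c_a(x)}4\Big).
\]
Since $|\cos(\alpha/2)|\le e^{-\alpha^2/8}$ for $|\alpha|\le\pi$, the Fourier
transform of $\beta$ has modulus at most $e^{-M\xi^2/8}=e^{-n}$ wherever
$\cn{\theta}>\xi$. Expanding $R$ into exponentials therefore gives
$\E_\beta R\le1+(5/4)^me^{-n}\le2$, and so $\E\,R(X_j)\le2e^\Delta$. On the
other hand, $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, so Jensen's inequality gives
\[
\ln\E\,R(X_j)\ge\frac m8-\frac m{16}.
\]
Hence $m\le16(\Delta+1)<n$. Sublists of dissociated lists are dissociated, so
this bound holds for every dissociated list.

Fix a maximal dissociated list. Every $\theta\in\Gamma$ then satisfies
$\cn{\theta-\sum_a\epsilon_a\theta^a}\le\xi$ for some
$\epsilon\in\{-1,0,1\}^m$. Call $u\in\{-1,0,1\}^n$ \emph{quiet} if
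$\cn{\theta^a\cdot u}\le\xi$ for all $a$. For quiet $u$ and $\theta\in\Gamma$ we
have
\begin{equation}\label{eq:quiet}
\cn{\theta\cdot u}\le m\xi+n\xi\le2n\xi .
\end{equation}

Let $J\subseteq[n]$ be a maximal set that supports no nonzero quiet vector.
Divide the circle into $\lceil2\pi/\xi\rceil$ equal arcs. If two distinct
$0/1$ vectors supported on $J$ gave the same arc for every $\theta^a$, their
difference would be quiet. Hence
$|J|\le m\log_2\lceil2\pi/\xi\rceil=O(\Delta\log n)$. By maximality, for each
$l\notin J$ there is a quiet vector $u^l$ that is supported on $J\cup\{l\}$ and
has $l$th coordinate $1$. These $n-|J|$ vectors are linearly independent. Let
$\Pi$ project onto the orthogonal complement of their span, so that $\Pi$ has
rank $|J|$.

If $y\in\ker\Pi$, then $y=\sum_{l\notin J}y_lu^l$. Put
$u=\sum_{l\notin J}\lfloor y_l\rfloor u^l$. Then $\|u-y\|_2\le n^{3/2}$. If
$\|y\|_\infty\le n^4$, then \eqref{eq:quiet} gives
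$\cn{\theta\cdot u}\le n^5\cdot2n\xi=2/n\le1/16$ for all $\theta\in\Gamma$.
\end{proof}

The second lemma compares the probability of an event before and after a shift
in a slow direction. It remains useful when that probability is exponentially
small.

\begin{lemma}\label{lem:extrapolate}
Let $u$ be slow for $X$, and let $\psi:\Z^n\to[0,1]$ be supported on at most
$n^{18n}$ points. Put $g(a)=\E\,\psi(X-au)$ for $a\in\Z$. For every integer $d$
with $1\le d\le n$,
\[
g(0)\le8^d\max_{d<a\le2d}g(a)+3\cdot4^{-d}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, with the uniform probability measure on the torus,
\[
g(a)=\int\hat\psi(\theta)\,\E\big[e^{\ii\theta\cdot X}\big]\,e^{-\ii a\,\theta\cdot u}\,d\theta,
\qquad|\hat\psi|\le n^{18n}.
\]
Restrict the integral to $\cn{\theta\cdot u}\le1/16$, replace $\theta\cdot u$ by
its residue in $[-1/16,1/16]$, and take the real part. This defines $g_0(a)$ for
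all real $a$. At integers, $|g-g_0|\le\zeta:=2^{-T}n^{18n}$.

The function $g_0$ is bounded on $\R$ and is entire of exponential type at most
$1/16$. Bernstein's inequality states that such a function satisfies
$\|g_0'\|_\infty\le\|g_0\|_\infty/16$, with norms taken over
$\R$~\cite[Chapter~11]{Boas}. Every real number is within $1/2$ of an integer,
so $\|g_0\|_\infty\le1+\zeta+\|g_0\|_\infty/32$. Thus $\|g_0\|_\infty\le2$, and
repeating Bernstein's inequality gives $\|g_0^{(d)}\|_\infty\le2\cdot16^{-d}$.

Interpolate $g_0$ at the nodes $d+1,\dots,2d$ and evaluate at $0$. The Lagrange
coefficient of the node $a$ has absolute value
$\binom{2d}{d}\frac da\binom{d-1}{a-d-1}$, and these values sum to at most
$8^d$. The remainder is at most
$\|g_0^{(d)}\|_\infty\binom{2d}{d}\le2\cdot4^{-d}$. Replacing $g_0$ by $g$ at
$0$ and at the nodes costs at most $(8^d+1)\zeta\le4^{-d}$, since $T=n^2$.
\end{proof}

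\subsection{Proof of Theorem~\ref{thm:signed}}

Assume that $(h+1)v<cn/\log^2n$. We prove the bound on $v$.

\paragraph{The distribution.}
Let $\sigma=n^3$, and let $D$ be the distribution on $\Z^n$ with
$D(z)\propto e^{-\|z\|_2^2/(2\sigma^2)}$. By Poisson summation, a shifted
Gaussian sum over $\Z$ is at most the centered one. Completing the square then
gives $\E\,e^{\pm z_i/\sigma}\le e^{1/2}$, so
$\E\|z\|_p^p\le4p^p\sigma^pn$. Hence
\[
\Pr[\|z\|_p\le r]\ge1/2,\qquad\text{where }r=3p\,\sigma n^{1/p}.
\]

We also need a bound on the effect of shifting $D$. For $w\in\Z^n$ we have
$D(z)^2/D(z-w)=D(z+w)\,e^{\|w\|_2^2/\sigma^2}$. By the Cauchy--Schwarz
inequality, every $\chi:\Z^n\to[0,1]$ satisfies
\begin{equation}\label{eq:shift}
\big(\E_{z\sim D}\,\chi(z)\big)^2\le e^{\|w\|_2^2/\sigma^2}\,\E_{z\sim D}\,\chi(z+w).
\end{equation}

To present a vector $z$, draw $X_1,\dots,X_T$ independently from $\beta$, let
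$X$ be their sum, and use the $T+1$ blocks $X_1,\dots,X_T,z-X$. Each block is
written as unit updates in order of coordinates. If $\|z\|_\infty\le n^4$, the
last block has entries of magnitude at most $9n^{17}$, and the stream is legal.
Let $\mu$ be the distribution of this stream for $z\sim D$, and put
$\Lambda=r^p$. The stream is low when $\|z\|_p\le r$. It is high when $z$ lies
in
\[
\mathcal Z=\{z\in\Z^n:\ \gamma r<\|z\|_\infty\le n^4\}.
\]

Let $H$ be as in Lemma~\ref{lem:remove}, for $T+1$ blocks, and put
\[
d=\lceil H\rceil+2,\qquad
k=36\big(8d+\lceil\ln(nd)\rceil+2\big),\qquad
\Delta=kv+k+\ln T .
\]
Then $k=O((h+1)\log n)$ and $\Delta=O(kv)$. Let $m=O(kv\log n)$ be the rank
bound of Lemma~\ref{lem:structure}. If $c$ is small enough, our assumption gives
$d\le n$, $\Delta\le n/100$ and $m\le n/4$. Take the $kv$-bit block algorithm
from Lemma~\ref{lem:remove}, and make it reject whenever the last block has an
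entry of magnitude above $9n^{17}$. Both of its properties are preserved.

\paragraph{Fixing the states.}
Let $\omega$ consist of the random string and the states after the first $T$
blocks. Its distribution does not depend on $z$. Given $\omega$, the $X_j$ are
independent with laws $\beta(\cdot\mid A_j)$, where $A_j$ is the set of vectors
that cause the $j$th transition. The algorithm accepts exactly when $z-X$ lies
in a set $E_\omega$. Define
\[
\pi_\omega(z)=\Pr[z-X\in E_\omega\mid\omega],
\qquad
G_\omega(y)=\E_{z\sim D}\big[\mathbf 1(\|z\|_p\le r)\,\pi_\omega(z+y)\big].
\]
Lemma~\ref{lem:remove} says that
\begin{equation}\label{eq:twoprops}
\E_\omega G_\omega(0)\ge e^{-H},
\qquad
\E_\omega\pi_\omega(z)\le e^{-k/18}\quad\text{for all }z\in\mathcal Z.
\end{equation}
Call $\omega$ \emph{typical} if $\beta(A_j)\ge e^{-\Delta}$ for all $j$. Given
the random string and the earlier states, the $j$th state takes at most $2^{kv}$
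values, and each has probability equal to the corresponding $\beta(A_j)$. So
$\omega$ is atypical with probability at most $T2^{kv}e^{-\Delta}\le e^{-k}$.

\paragraph{Adding a spike.}
Put $\tau=2(\gamma+2)r$ and $b=\lceil\tau/d\rceil$. Every integer
$a\in(d,2d]$ satisfies $\tau\le ab\le4\tau$. Since $p>2$, we also have
$4\tau+r+\sigma\le n^4$.

Fix a typical $\omega$, and take $\Pi$ from Lemma~\ref{lem:structure}. The trace
of $\Pi$ is at most $m$, so some standard basis vector $e_i$ has
$\|\Pi e_i\|_2^2\le m/n\le1/4$. Let $u$ be a slow vector within distance
$n^{3/2}$ of $b(e_i-\Pi e_i)$. We have
$G_\omega(au)=\E[\psi(X-au)\mid\omega]$, where
\[
\psi(x)=\Pr_{z\sim D}\big[\|z\|_p\le r\text{ and }z-x\in E_\omega\big].
\]
The support of $\psi$ lies in $[-10n^{17},10n^{17}]^n$, so
Lemma~\ref{lem:extrapolate} applies. It gives an integer $a\in(d,2d]$ with
\begin{equation}\label{eq:moved}
G_\omega(au)\ge8^{-d}\big(G_\omega(0)-3\cdot4^{-d}\big).
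\end{equation}

Put $w=ab\,e_i-au\in\Z^n$. Since $2dn^{3/2}\le\sigma$, we have
$\|w\|_2\le ab\|\Pi e_i\|_2+\sigma$. Hence
\[
\frac{\|w\|_2^2}{\sigma^2}\le K+2,
\qquad\text{where }K=\frac{32\tau^2m}{\sigma^2n}=O\big(n^{2/p-1}\,kv\log n\big).
\]
The $i$th coordinate of $au$ is at least $ab/2-\sigma>(\gamma+1)r$, and
$\|au\|_2\le4\tau+\sigma$. Therefore, whenever $\|z+w\|_p\le r$, the vector
$z+ab\,e_i=(z+w)+au$ lies in $\mathcal Z$. Applying \eqref{eq:shift} to
$\chi(z)=\mathbf 1(\|z\|_p\le r)\,\pi_\omega(z+au)$ now gives
\begin{equation}\label{eq:compare}
G_\omega(au)^2\le e^{K+2}\,
\E_{z\sim D}\big[\mathbf 1(z+ab\,e_i\in\mathcal Z)\,\pi_\omega(z+ab\,e_i)\big].
\end{equation}

\paragraph{Averaging.}
Let $Y_\omega=G_\omega(au)$ for typical $\omega$, and $Y_\omega=0$ otherwise. By
\eqref{eq:twoprops} and \eqref{eq:moved},
\[
\E\,Y_\omega\ge8^{-d}\big(e^{-H}-e^{-k}-3\cdot4^{-d}\big)
\ge8^{-d}e^{-H}/2\ge e^{-4d}.
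\]
The pair $(i,a)$ in \eqref{eq:compare} depends on $\omega$, but it has only $nd$
possible values. Sum the right side over all of them, and then average over
$\omega$. The second part of \eqref{eq:twoprops} yields
\[
e^{-8d}\le\E\,Y_\omega^2\le e^{K+2}\,nd\,e^{-k/18}.
\]
By the choice of $k$, this forces $K\ge k/36$. Since
$K=O(n^{2/p-1}kv\log n)$, we conclude that $v=\Omega(n^{1-2/p}/\log n)$. \qed

\section{Implications of the Tradeoffs}\label{sec:implications}

\begin{corollary}
Fix $p>2$ and $\gamma>1$, and consider streams of length at most $n^{19}$. For
both online and prescient schemes, the least total cost of
$\gamma$-approximating $F_p$ is as follows.
\begin{enumerate}
\item In the insert-only and strict turnstile models, it is $\tTh(n^{1-2/p})$
for $p\le3$ and $\tTh\big(n^{(p-2)/(2p-3)}\big)$ for $p\ge3$.
\item In the non-strict turnstile model, it is $\tTh(n^{1-2/p})$ for $p\le4$ and
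$\tTh(n^{1/2})$ for $p\ge4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:approx} always achieves $\tO(n^{1-2/p})$. The annotation
and space bounds of Theorem~\ref{thm:upper} balance at $v=n^{(p-2)/(2p-3)}$ in
the first case and at $v=n^{1/2}$ in the second. These values are at most
$n^{1-2/p}$ exactly when $p\ge3$ and $p\ge4$, respectively. Conversely, by
Theorems~\ref{thm:insert} and~\ref{thm:signed}, every scheme has either
$v=\tOm(n^{1-2/p})$ or total cost at least the balancing value, up to
logarithmic factors.
\end{proof}

\paragraph{Short proofs do not help.}
The tradeoffs are not smooth at their ends. With $\tO(n^{1-2/p})$ space the
verifier needs no annotation. With slightly less space she needs
$\tOm(n^{1/p})$ bits of annotation for non-negative frequencies, and
$\tOm(n^{2/p})$ bits for signed frequencies.

\paragraph{Negative frequencies matter.}
For every $p>3$, the non-strict turnstile model is polynomially more expensive
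than the strict one. In contrast, deletions that keep all frequencies
non-negative change the cost by only polylogarithmic factors. The same is true
of prescience, and of the choice of the constant $\gamma>1$.

\section{Conclusion}\label{sec:conclusion}

We have determined, up to polylogarithmic factors, the annotation needed to
approximate $F_p$ with any given amount of space, for all $p>2$ and in all three
update models.

Several questions remain. We have treated the approximation factor as a
constant, and we do not know the optimal dependence on $\eps$ when
$\gamma=1+\eps$ tends to $1$. The streams in Theorem~\ref{thm:signed} have
length a large polynomial in $n$, and the tradeoff for signed streams of nearly
linear length is open. Our scheme for non-negative frequencies begins with a
random hash function chosen by the prover, and we do not know whether a prover
who speaks only after the stream can do as well. Finally, our lower bounds do
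not apply to schemes with public coins~\cite{GR}.

\end{document}
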